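\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Sobolev extension on Gromov hyperbolic domains]{The Sobolev extension problem on Gromov hyperbolic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gromov hyperbolic domain, Sobolev extension domain, John domain, quasihyperbolic geodesic, Pommerenke inequality}

\begin{abstract}
We characterize the $W^{m,p}$-extension domains among the bounded Gromov hyperbolic domains of $\R^n$, for all $m\geq1$ and $1<p<n$. They are the John domains for which $mp$ is smaller than the codimension of the places where the domain nearly touches itself. We draw two consequences. First, the extension property is open in $p$, depends only on the product $mp$, and forces uniformity when $mp\geq n$. Second, it is a bi-Lipschitz invariant for every order $m$.
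\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about extending Sobolev functions from Gromov hyperbolic domains of $\R^n$, $n\geq2$. A domain $G\subsetneq\R^n$ is called {\it Gromov hyperbolic} when it is a $\delta$-hyperbolic space in its quasihyperbolic metric, for some $\delta\geq0$. By \cite{BHK}, the following are examples:
\begin{enumerate}
\item simply connected proper subdomains of the plane;
\item uniform and inner uniform domains;
\item quasiconformal images of these, in particular of the unit ball.
\end{enumerate}

A domain $G$ is a {\it $W^{m,p}$-extension domain} if there is a constant $C$ such that every $u\in W^{m,p}(G)$ is the restriction of some $\tilde u\in W^{m,p}(\R^n)$ with $\|\tilde u\|_{W^{m,p}(\R^n)}\leq C\|u\|_{W^{m,p}(G)}$. To describe these domains geometrically is a long-standing problem; see \cite{KRZ,SZ} for its history. The basic sufficient condition is due to Jones.

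\begin{thm}[\cite{J}]\label{jones}
A uniform domain is a $W^{m,p}$-extension domain for all $m\geq1$ and $1\leq p\leq\infty$.
\end{thm}

For bounded simply connected planar domains, uniformity is also necessary when $m=1$ and $p=2$ \cite{VGL}. For $p>n$ the relevant condition is subhyperbolicity, as shown by Buckley and Koskela \cite{BK96}, Shvartsman \cite{S10}, and Shvartsman and Zobin \cite{SZ}. The range $p<n$ is of a different nature, because an extension domain may then touch itself. The closest result to ours is the following theorem of Koskela, Rajala, and Zhang.

\begin{thm}[\cite{KRZ}]\label{krz}
Let $1<p<2$. A bounded simply connected domain $G\subset\R^2$ is a $W^{1,p}$-extension domain if and only if there is $C$ such that any $z_1,z_2\in\R^2\setminus G$ are joined by a curve $\gamma\subset\R^2\setminus G$ with
$$\int_\gamma\dist(z,\partial G)^{1-p}\,ds\leq C|z_1-z_2|^{2-p}.$$
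\end{thm}

Its proof relies on conformal maps and plane topology. In higher dimensions, necessary conditions were found in \cite{BK95,GRT1,GRT2,HKT}. To our knowledge, no geometric characterization has been obtained for $n\geq3$ and $1<p<n$, even for quasiconformal images of a ball, nor for simply connected planar domains when $m\geq2$ and $1<p<2$.

We solve the problem for all bounded Gromov hyperbolic domains. The answer involves the {\it inner diameter distance}
$$\lambda(x,y)=\inf\{\diam(\gamma)\,:\,\gamma\mbox{ is a curve in $G$ from $x$ to $y$}\}.$$

\begin{defn}
For $r,R>0$, let $X(r,R)$ be the set of all $z\in\R^n$ such that $G\cap B(z,r)$ contains two points $x,y$ with $\lambda(x,y)\geq R$. The {\it contact codimension} $\kappa(G)\in[0,\infty]$ is the supremum of those $s\geq0$ for which there is a constant $C$ with
\begin{equation}\label{codim}
|X(r,R)\cap B(z,R)|\leq C\Big(\frac rR\Big)^sR^n\quad\mbox{for all }z\in\R^n,\ 0<r\leq R.
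\end{equation}
\end{defn}

Our main result reads as follows.

\begin{thm}\label{main}
Let $G\subset\R^n$ be a bounded Gromov hyperbolic domain, let $m\geq1$ be an integer, and let $1<p<n$. Then $G$ is a $W^{m,p}$-extension domain if and only if $G$ is a John domain and
$$mp<\kappa(G).$$
In this case there is a bounded linear extension operator.
\end{thm}

\begin{rem}
(1) To illustrate the definition, let $E\subset\{x'\in\R^{n-1}:|x'|\leq1/2\}$ be compact and nonempty, and remove from $B(0,4)$ the set
$$\{(x',x_n)\,:\,|x'|\leq1,\ |x_n|\leq\dist(x',E)\}.$$
This leaves an inner uniform domain whose upper and lower parts touch along $E$. For $r\ll R\leq1/2$, the set $X(r,R)$ lies between two neighbourhoods of $E\times\{0\}$ with radii comparable to $r$. Hence $\kappa(G)=n-\dim_AE$, where $\dim_A$ is the Assouad dimension. Compare the planar examples of Romanov \cite{R}.

(2) Hyperbolicity cannot be omitted. For $1<p<2$, Koskela \cite{K} found a nowhere dense compact subset of a line in $\R^2$ which is removable for $W^{1,p}$ but not for $W^{1,q}$, $q<p$. Its complement in a large disk is a John domain with $\kappa=\infty$, and is not a $W^{1,q}$-extension domain.

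(3) The case $p=1$ and unbounded domains are not treated here.
\end{rem}

Our first application describes how the extension property depends on $m$ and $p$. For $n=2$ and first order spaces, statement (1) is due to \cite{KRZ}.

\begin{thm}\label{app1}
Let $G\subset\R^n$ be a bounded Gromov hyperbolic $W^{m,p}$-extension domain, where $m\geq1$ and $1<p<n$.
\begin{enumerate}
\item There is $\varepsilon>0$ such that $G$ is a $W^{l,q}$-extension domain whenever $l\geq1$, $q>1$, and $lq<mp+\varepsilon$.
\item If $mp\geq n$, then $G$ is uniform.
\end{enumerate}
In particular, for $m\geq2$ and $1<p<2$, a bounded simply connected planar domain is a $W^{m,p}$-extension domain if and only if it is a quasidisk.
\end{thm}

Haj{\l}asz, Koskela, and Tuominen \cite{HKT} proved that the class of $W^{1,p}$-extension domains, $p>1$, is bi-Lipschitz invariant. A bi-Lipschitz change of variables does not preserve $W^{m,p}$ when $m\geq2$. Nevertheless, we have the following second application.

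\begin{thm}\label{app2}
Let $f:G\to G'$ be a bi-Lipschitz homeomorphism between bounded domains of $\R^n$, with $G$ Gromov hyperbolic. Let $m\geq1$ and $1<p<n$. Then $G$ is a $W^{m,p}$-extension domain if and only if $G'$ is one.
\end{thm}

\begin{rem}
The proof uses a theorem of Zhou, Rasila, and Guan \cite{ZRG}. They estimate the conformal modulus of one condenser in two geometries, the Euclidean one and a uniform deformation of $G$. In this way they obtain Pommerenke's inequality, and they combine it with the separation property to recognize uniform domains \cite[Section 5]{ZRG}. We work with the $W^{m,p}$-energy.
\begin{enumerate}
\item For the necessity, we use condensers which are cheap inside $G$ and bound their energy in $\R^n$ from below. Separating balls give the John condition, as in Buckley and Koskela \cite{BK95} for $m=1$. Condensers between different local components of $G$ give the bound on $\kappa(G)$. Related estimates for two-sided boundary points appear in \cite{GRT2}.
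\item For the sufficiency, Pommerenke's inequality shows that $(G,\lambda)$ can itself serve as the uniform model of $G$. We estimate Sobolev functions in this model, and $\kappa(G)$ controls the cost of returning to the Euclidean metric. The last step uses a duality argument in the manner of Bojarski \cite{Bo}.
\end{enumerate}
\end{rem}

Section \ref{s2} collects notation and known results. Section \ref{s3} contains three lemmas on geodesics and on the contact codimension. We prove Theorem \ref{main} in Section \ref{s4}, and Theorems \ref{app1} and \ref{app2} in Section \ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{Notation}
From now on $G\subset\R^n$ is a bounded domain,$$D=\diam(G),\qquad d(x)=\dist(x,\partial G).$$
The function $\lambda$ is a metric on $G$, and $|x-y|\leq\lambda(x,y)\leq D$. Balls $B(x,r)$ are open and Euclidean, $|E|$ is the Lebesgue measure of $E$, and $\av fE=|E|^{-1}\int_Ef$. We write $M$ for the uncentred Hardy--Littlewood maximal operator, and $p'$ for the conjugate exponent of $p$. The constants $C,c>0$ may depend on $G$, $m$, and $p$, but not on the points, radii, or functions under consideration.

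\subsection{Quasihyperbolic metric and Gromov hyperbolicity}
The quasihyperbolic distance $k(x,y)$ is the infimum of $\int_\gamma ds/d$ over the rectifiable curves $\gamma$ in $G$ from $x$ to $y$. The space $(G,k)$ is geodesic \cite[Proposition 2.8]{BHK}, and $[x,y]$ denotes a quasihyperbolic geodesic from $x$ to $y$. We use the elementary estimates
\begin{equation}\label{kest}
k(x,y)\geq\log\Big(1+\frac{|x-y|}{d(x)}\Big),\qquad k(x,y)\leq\frac{2|x-y|}{d(x)}\ \mbox{ if }|x-y|\leq\frac{d(x)}2.
\end{equation}
The domain is Gromov hyperbolic if, for some $\delta\geq0$, each side of every geodesic triangle in $(G,k)$ lies within distance $\delta$ of the other two sides. It will enter our arguments through the following two properties.

\begin{thm}[{\cite[Theorem 0.1]{BB}, \cite[Theorem 1.2]{ZRG}}]\label{hyp}
If $G$ is Gromov hyperbolic, then there are $C_{sp},C_{po}\geq1$ such that every quasihyperbolic geodesic $[x,y]$ has these properties.
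\begin{enumerate}
\item Separation: if $z\in[x,y]$, then every curve in $G$ from $x$ to $y$ contains a point $w$ with $\lambda(z,w)<C_{sp}d(z)$.
\item Pommerenke's inequality: $\diam([x,y])\leq C_{po}\lambda(x,y)$.
\end{enumerate}
\end{thm}

In \cite{BB} the first property is stated for the inner length metric, which is at least $\lambda$. In that form it characterizes Gromov hyperbolicity \cite{GHW}.

\subsection{John domains and uniform domains}
We call $G$ a {\it $J$-John domain}, $J\geq1$, if there is $o\in G$ such that each $x\in G$ is joined to $o$ by a curve $\alpha$ in $G$ with
$$\diam(\alpha[x,w])\leq Jd(w)\quad\mbox{for all }w\in\alpha.$$
We call $G$ {\it uniform} if, for some $A$, any $x,y\in G$ are joined by a curve $\gamma$ in $G$ with $\diam(\gamma)\leq A|x-y|$ and
$$\min\{\diam(\gamma[x,w]),\diam(\gamma[w,y])\}\leq Ad(w)\quad\mbox{for all }w\in\gamma.$$
Using lengths instead of diameters gives the same classes \cite{Ma,MS}. Finally, $G$ is of {\it bounded turning} if $\lambda(x,y)\leq C|x-y|$ for all $x,y\in G$.

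\begin{lem}\label{cork}
Let $G$ be $J$-John, $x\in G$, and $0<r\leq D$. There is $x^*\in G$ with $\lambda(x,x^*)\leq r$ such that $B(x^*,r/(2J))$ lies in the component of $G\cap B(x,2r)$ containing $x$.
\end{lem}

\begin{proof}
Let $\alpha$ be the curve from $x$ to $o$ in the definition. If $\diam(\alpha)\geq r$, choose $x^*\in\alpha$ with $\diam(\alpha[x,x^*])=r$, so that $d(x^*)\geq r/J$. Otherwise take $x^*=o$. Since $G\subset\overline B(o,Jd(o))$, we then have $d(x^*)\geq D/(2J)$. In both cases $\alpha[x,x^*]\cup B(x^*,r/(2J))$ is a connected subset of $G\cap B(x,2r)$.
\end{proof}

\subsection{Sobolev functions}
Let $\mathcal P$ be the space of polynomials of degree at most $m-1$. For a ball $B=B(x,r)$ and $u\in W^{m,1}(B)$, the Poincar\'e inequality \cite[Section 1.1.11]{Maz} provides $P_B\in\mathcal P$ with
\begin{equation}\label{poin}
\av{|u-P_B|}B\leq Cr^m\av{|\nabla^mu|}B.
\end{equation}
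Since $\mathcal P$ has finite dimension, we also have
\begin{equation}\label{poly}
\sup_{B(x,tr)}|P|\leq Ct^{m-1}\av{|P|}{B(x,r)}\quad\mbox{for }P\in\mathcal P,\ t\geq1.
\end{equation}
For $u\in L^1(G)$ and $x\in G$, put
$$u^\sharp(x)=\sup_{r>0}\ \inf_{P\in\mathcal P}\ \frac1{r^{n+m}}\int_{G\cap B(x,r)}|u-P|.$$

\begin{thm}[Shvartsman \cite{S06}; see also \cite{HKT}]\label{shv}
Let $1<p<\infty$, and suppose that $|G\cap B(x,r)|\geq cr^n$ for all $x\in G$ and $0<r\leq D$. Then every $u\in L^p(G)$ with $u^\sharp\in L^p(G)$ has an extension $\tilde u\in W^{m,p}(\R^n)$, depending linearly on $u$, with
$$\|\tilde u\|_{W^{m,p}(\R^n)}\leq C\big(\|u\|_{L^p(G)}+\|u^\sharp\|_{L^p(G)}\big).$$
\end{thm}

\section{Geodesics and the contact codimension}\label{s3}

The first lemma is known in substance; see \cite{ZLR}. Together with Pommerenke's inequality, it says that quasihyperbolic geodesics are uniform curves with respect to $\lambda$.

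\begin{lem}\label{cone}
Let $G$ be a Gromov hyperbolic $J$-John domain. There is $a\geq1$ such that for every geodesic $[x,y]$ and every $z\in[x,y]$,
$$\min\{\diam([x,z]),\diam([z,y])\}\leq a\,d(z).$$
\end{lem}

\begin{proof}
Join $x$ and $y$ to $o$ by John curves $\alpha_x$ and $\alpha_y$. By Theorem \ref{hyp}(1), their union contains a point $w$ with $\lambda(z,w)<C_{sp}d(z)$. By symmetry we may assume that $w\in\alpha_x$. Then $d(w)\leq(1+C_{sp})d(z)$, and so
$$\lambda(x,z)\leq Jd(w)+C_{sp}d(z)\leq\big(J(1+C_{sp})+C_{sp}\big)d(z).$$
Now apply Theorem \ref{hyp}(2) to the subarc $[x,z]$.
\end{proof}

Next comes a standard chaining estimate along such geodesics. Given $u\in W^{m,p}(G)$, let $g=|\nabla^mu|$ in $G$ and $g=0$ elsewhere. For $z\in G$, let $P_z$ be the polynomial in \eqref{poin} for the ball $B_z=B(z,d(z)/2)$.

\begin{lem}\label{chain}
Let $y\in G$ be a Lebesgue point of $u$ and of $g$. Suppose that $b\geq1$, and that all points $z$ of a geodesic $[y,w]$ satisfy $|y-z|\leq b\,d(z)$ and $d(z)\leq L$. Then
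\begin{equation}\label{chaineq}
|u(y)-P_w(y)|\leq C(n,m,b)\sum_{j\in\mathbb Z,\ 2^j\leq2(b+1)L}2^{jm}\av g{B(y,2^j)}.
\end{equation}
\end{lem}

\begin{proof}
First let $B^i=B(y,2^{-i}d(y))$ for $i\geq1$. By \eqref{poin} and \eqref{poly},
$$|P_{B^i}(y)-P_{B^{i+1}}(y)|\leq C(2^{-i}d(y))^m\av g{B^i}.$$
Moreover, \eqref{poly} gives
$$|P_{B^i}(y)-u(y)|\leq C\av{|P_{B^i}-u|}{B^i}+C\av{|u-u(y)|}{B^i},$$
which tends to $0$. Summing over $i$, we see that $|u(y)-P_y(y)|$ is bounded by the right side of \eqref{chaineq}.

Now choose successive points $y=z_0,z_1,\dots,z_I=w$ on $[y,w]$ with $k(z_i,z_{i+1})=1/10$, except that the last step may be shorter. Write $d_i=d(z_i)$. By \eqref{kest} we have $|z_i-z_{i+1}|\leq d_i/8$. Hence $B_{z_i}$ and $B_{z_{i+1}}$ both contain $B(z_i,d_i/4)$, and both lie in $B(z_i,d_i)$. Since $|y-z_i|\leq bd_i$, \eqref{poin} and \eqref{poly} yield
$$|P_{z_i}(y)-P_{z_{i+1}}(y)|\leq Cd_i^m\av g{B(z_i,d_i)}\leq C2^{j(i)m}\av g{B(y,2^{j(i)})},$$
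where $j(i)$ is the least integer with $2^{j(i)}\geq(b+1)d_i$. Note that $2^{j(i)}\leq2(b+1)L$.

Fix $j$. The points $z_i$ with $i<I$ and $j(i)=j$ lie in $B(y,2^j)$ and satisfy $d_i>2^{j-1}/(b+1)$. Their mutual quasihyperbolic distances are at least $1/10$, so by \eqref{kest} their mutual Euclidean distances are at least $2^j/(40(b+1))$. Their number is therefore at most $C(n,b)$. Summation over $i$ completes the proof.
\end{proof}

We turn to the contact codimension. For $R>0$ and $z\in\R^n$, put
$$\omega_R(z)=\inf\big(\{R\}\cup\{r>0:z\in X(r,R)\}\big).$$
The definition of $X(r,R)$ shows that $\omega_R$ is $1$-Lipschitz, that $\omega_r\leq\omega_R\leq R$ for $r\leq R$, and that
\begin{equation}\label{level}
X(r,R)=\{z:\omega_R(z)<r\}\quad\mbox{for }0<r\leq R.
\end{equation}
The next lemma parallels the self-improvement of Aikawa's integral condition for distance functions; see \cite{KZ,LT}.

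\begin{lem}\label{aik}
\begin{enumerate}
\item Let $s>0$. Then $s<\kappa(G)$ if and only if there is $C$ with
\begin{equation}\label{int}
\av{\omega_R^{-s}}{B(z,R)}\leq CR^{-s}\quad\mbox{for all }z\in\R^n,\ R>0.
\end{equation}
\item If $\kappa(G)>n$, then $G$ is of bounded turning.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $s<\kappa(G)$, then \eqref{codim} holds with an exponent larger than $s$. Using \eqref{level} and summing over the levels $r=2^{-j}R$, we get \eqref{int}.

Conversely, assume \eqref{int}. We claim that $\omega_R^{-s}$ is an $A_1$ weight with a constant independent of $R$, that is,
$$\av{\omega_R^{-s}}B\leq C\inf_B\omega_R^{-s}\quad\mbox{for every ball }B=B(z,r).$$
If $\omega_R(z)\geq2r$, then $\omega_R$ varies on $B$ by a factor of at most $3$, and the claim is clear. If $\omega_R(z)<2r$ and $r\leq R$, then $\omega_r\leq\omega_R<3r$ on $B$. Thus \eqref{int} at the scale $r$ gives
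$$\av{\omega_R^{-s}}B\leq\av{\omega_r^{-s}}B\leq Cr^{-s}\leq3^sC\inf_B\omega_R^{-s}.$$
If $r>R$, we cover $B$ by at most $C(r/R)^n$ balls of radius $R$. Then \eqref{int} bounds the average by $CR^{-s}$, and $R^{-s}\leq\omega_R^{-s}$ everywhere. This proves the claim.

The reverse H\"older inequality for $A_1$ weights \cite{CF} now gives $\tau>0$ and $C$, independent of $z$ and $R$, such that
$$\av{\omega_R^{-s(1+\tau)}}{B(z,R)}\leq C\big(\av{\omega_R^{-s}}{B(z,R)}\big)^{1+\tau}\leq CR^{-s(1+\tau)}.$$
By \eqref{level} and Chebyshev's inequality, $\kappa(G)\geq s(1+\tau)>s$.

(2) Let \eqref{codim} hold with $s>n$. Given distinct $x,y\in G$, put $r=2|x-y|$ and $R=\lambda(x,y)$. We may assume that $r\leq R$. Since $B(x,r/2)\subset X(r,R)$, we obtain $r^n\leq C(r/R)^sR^n$, and hence $R\leq Cr$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

\subsection{Necessity}
In this subsection $1<p<n$ and $G$ is a $W^{m,p}$-extension domain. Let $p^*=np/(n-p)$. Applying the Sobolev inequality in $\R^n$ to $\partial_1^{m-1}\tilde u$, we get
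\begin{equation}\label{sob}
\|\partial_1^{m-1}u\|_{L^{p^*}(G)}\leq C\|u\|_{W^{m,p}(G)}\quad\mbox{for all }u\in W^{m,p}(G).
\end{equation}
We begin with a version, for components, of the measure density theorem of \cite{HKT}.

\begin{lem}\label{thick}
Let $x\in G$ and $0<r\leq D$. The component $U$ of $G\cap B(x,r)$ containing $x$ satisfies $|U|\geq cr^n$.
\end{lem}

\begin{proof}
For $j\geq0$, put $r_j=(1+2^{-j})r/2$ and $Y_j=r^{-n}|U\cap B(x,r_j)|$. Choose $\psi_j\in C_c^\infty(B(x,r_j))$ with $\psi_j=1$ on $B(x,r_{j+1})$ and $|\nabla^i\psi_j|\leq C(2^j/r)^i$ for $0\leq i\leq m$. The function
$$u_j(y)=\psi_j(y)(y_1-x_1)^{m-1}\chi_U(y)$$
is smooth in $G$. Since $r\leq D$, its derivatives of orders $0,\dots,m$ are bounded by $C2^{jm}/r$. Also $\partial_1^{m-1}u_j=(m-1)!$ on $U\cap B(x,r_{j+1})$. As $n/p^*=n/p-1$, \eqref{sob} gives
$$Y_{j+1}\leq C_0\beta^jY_j^{1+\theta},\qquad\beta=2^{mp^*},\quad\theta=\frac{p^*}p-1>0.$$
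If $Y_0\leq C_0^{-1/\theta}\beta^{-1/\theta^2}$, then by induction $Y_j\leq\beta^{-j/\theta}Y_0$, so that $Y_j\to0$. This is impossible, because $U\cap B(x,r/2)$ is a nonempty open set.
\end{proof}

\begin{lem}\label{john}
If in addition $G$ is Gromov hyperbolic, then it is a John domain.
\end{lem}

\begin{proof}
Fix $o\in G$. It suffices to prove that
\begin{equation}\label{goal}
|x-z|\leq Cd(z)\quad\mbox{whenever }x\in G\mbox{ and }z\in[x,o].
\end{equation}
Indeed, \eqref{goal} then applies to every point of the subarc $[x,z]$ in place of $x$, and gives $\diam([x,z])\leq2Cd(z)$.

Let $\sigma>0$ be a constant to be fixed below. Choose a compact connected set $K\subset G$ with $o\in K$ and $|G\setminus K|\leq\sigma$. Put $\rho=C_{sp}d(z)$. If $\overline B(z,\rho)$ meets $K$, then $\dist(K,\partial G)\leq(1+C_{sp})d(z)$, and \eqref{goal} follows from $|x-z|\leq D$. So we may assume that $\overline B(z,\rho)\cap K=\emptyset$, and also that $|x-z|>2\rho$.

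Let $T$ be the component of $G\setminus\overline B(z,\rho)$ containing $x$. By Theorem \ref{hyp}(1), $o\notin T$. Hence $T\cap K=\emptyset$ and $|T|\leq\sigma$. Choose $\psi\in C_c^\infty(B(z,2\rho))$ with $\psi=1$ on $B(z,3\rho/2)$ and $|\nabla^i\psi|\leq C\rho^{-i}$ for $0\leq i\leq m$. The function
$$u(y)=(1-\psi(y))(y_1-z_1)^{m-1}\chi_T(y)$$
is smooth in $G$ and satisfies
$$|\nabla^mu|\leq C\rho^{-1}\chi_{B(z,2\rho)},\qquad|\nabla^iu|\leq C\chi_T\quad\mbox{for }0\leq i<m.$$
Moreover, $\partial_1^{m-1}u=(m-1)!$ on $T\setminus B(z,2\rho)$. From \eqref{sob} and $|B(z,2\rho)|=C\rho^n$ we obtain
$$|T|^{1/p^*}\leq C_1\rho^{n/p^*}+C_1|T|^{1/p}\leq C_1\rho^{n/p^*}+C_1\sigma^{1/n}|T|^{1/p^*},$$
where $C_1$ does not depend on $\sigma$ or $K$. With $\sigma=(2C_1)^{-n}$, it follows that $|T|\leq C\rho^n$.

The ball $B(x,|x-z|/2)$ misses $\overline B(z,\rho)$. So the component of its intersection with $G$ that contains $x$ lies in $T$. Lemma \ref{thick} gives $c|x-z|^n\leq|T|\leq C\rho^n$, which is \eqref{goal}.
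\end{proof}

\begin{lem}\label{nec}
If the $W^{m,p}$-extension domain $G$ is a John domain, then $mp<\kappa(G)$.
\end{lem}

\begin{proof}
We verify \eqref{int} with $s=mp$. For $R>D$ we have $\omega_R\equiv R$, so let $R\leq D$. By a covering argument, it is enough to show that
\begin{equation}\label{need}
\int_{B_0}\omega_R^{-mp}\leq CR^{n-mp}\quad\mbox{for every ball }B_0=B(z_0,R/20).
\end{equation}

Let $U_1,\dots,U_N$ be the components of $G\cap B(z_0,R/3)$ that meet $B(z_0,R/10)$. By Lemma \ref{thick} each has measure at least $cR^n$, so $N\leq C$. Choose $\psi\in C_c^\infty(B(z_0,R/3))$ with $\psi=1$ on $B(z_0,R/4)$ and $|\nabla^i\psi|\leq CR^{-i}$ for $0\leq i\leq m$. The functions $u_i=\psi\chi_{U_i}$ are smooth in $G$, and $\|u_i\|_{W^{m,p}(G)}\leq CR^{n/p-m}$. Let $\tilde u_i$ be their extensions, and put $F=\sum_i|\nabla^m\tilde u_i|$. Then
\begin{equation}\label{Fnorm}
\|F\|_{L^p(\R^n)}^p\leq CR^{n-mp}.
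\end{equation}

Suppose that $z\in B_0$ and $\omega_R(z)<r<R/20$. There are $x,y\in G\cap B(z,r)$ with $\lambda(x,y)\geq R$. Since $B(z_0,R/3)$ has diameter less than $R$, we have $x\in U_i$ and $y\in U_l$ with $i\neq l$. By Lemma \ref{cork}, there are balls $B'\subset U_i$ and $B''\subset U_l$ of radius $r/(2J)$ inside the ball $B=B(z,3r)$, which is contained in $B(z_0,R/4)$. Thus $\tilde u_i=1$ on $B'$ and $\tilde u_i=0$ on $B''$.

Let $P$ be the polynomial in \eqref{poin} for $\tilde u_i$ and $B$. By \eqref{poly},
\begin{align*}
1\leq|1-P(z)|+|P(z)|&\leq C\av{|1-P|}{B'}+C\av{|P|}{B''}\\
&\leq C\av{|\tilde u_i-P|}B\leq Cr^mMF(z).
\end{align*}
Letting $r$ decrease to $\omega_R(z)$, we conclude that
$$\omega_R(z)^{-m}\leq(20/R)^m+CMF(z)\quad\mbox{for all }z\in B_0.$$
Since $p>1$, the maximal theorem and \eqref{Fnorm} give \eqref{need}. Lemma \ref{aik}(1) now yields the strict inequality $mp<\kappa(G)$.
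\end{proof}

\subsection{Sufficiency}
Here the restriction $p<n$ is not needed.

\begin{lem}\label{suf}
Let $G$ be a Gromov hyperbolic John domain, and let $1<p<\infty$ and $mp<\kappa(G)$. Then there is a bounded linear extension operator from $W^{m,p}(G)$ to $W^{m,p}(\R^n)$.
\end{lem}

\begin{proof}
Let $u\in W^{m,p}(G)$, and let $g$ be as in Lemma \ref{chain}. The density hypothesis of Theorem \ref{shv} follows from Lemma \ref{cork}. So we only have to prove that
\begin{equation}\label{sharp}
\|u^\sharp\|_{L^p(G)}\leq C\|g\|_{L^p(\R^n)}.
\end{equation}

\smallskip
{\it Step 1: a pointwise bound.} We show that there is an integer $N\geq1$, depending only on $G$, such that
\begin{equation}\label{point}
u^\sharp(x)\leq CMg(x)+CSg(x)\quad\mbox{for all }x\in G,
\end{equation}
where
$$Sg(x)=\sum_{R\in2^{\mathbb Z},\ d(x)/2<R\leq D}\Big(\frac R{\omega_R(x)}\Big)^m\av g{B(x,2^{N+1}R)}.$$
In the supremum defining $u^\sharp(x)$, the radii $r\leq d(x)/2$ contribute at most $CMg(x)$, by \eqref{poin}. The radii $r>D$ contribute no more than $r=D$. So fix $r$ with $d(x)/2<r\leq D$, let $w=x^*$ be given by Lemma \ref{cork}, and put
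$$\Lambda=\max\Big\{r,\ \sup_{y\in G\cap B(x,r)}\lambda(x,y)\Big\}.$$

Let $y\in G\cap B(x,r)$ and $z\in[y,w]$. We check the hypotheses of Lemma \ref{chain}. We have $d(y)<3r$ and $\lambda(y,w)\leq2\Lambda$, so Pommerenke's inequality gives
$$d(z)\leq d(y)+\diam([y,w])\leq(3+2C_{po})\Lambda.$$
By Lemma \ref{cone}, either $|y-z|\leq a\,d(z)$ or $|w-z|\leq a\,d(z)$. In the second case $r/(2J)\leq d(w)\leq(1+a)d(z)$, and $|y-z|\leq2r+a\,d(z)$. Hence in both cases
$$|y-z|\leq b\,d(z),\qquad b=4J(1+a)+a.$$
Choose $N$ with $2^N>2(b+1)(3+2C_{po})$. Lemma \ref{chain} shows that, for almost every $y\in G\cap B(x,r)$,
\begin{equation}\label{ptw}
|u(y)-P_w(y)|\leq C\sum_{2^j<2^N\Lambda}2^{jm}\av g{B(y,2^j)}.
\end{equation}

We integrate \eqref{ptw} over $G\cap B(x,r)$ and divide by $r^{n+m}$. If $2^j\leq2^Nr$, then Fubini's theorem gives
$$\frac1{r^n}\int_{B(x,r)}\av g{B(y,2^j)}\,dy\leq\frac1{r^n}\int_{B(x,(1+2^N)r)}g\leq CMg(x).$$
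These terms together contribute at most $CMg(x)$.

For each remaining term put $R=2^{j-N}$, so that $r<R<\Lambda$. Then $d(x)/2<R\leq D$, and some point $y\in G\cap B(x,r)$ has $\lambda(x,y)>R$. Thus $x\in X(r,R)$, that is, $\omega_R(x)<r$. Since $B(y,2^j)\subset B(x,2^{j+1})$ for all $y\in B(x,r)$, this term contributes at most
$$C\Big(\frac Rr\Big)^m\av g{B(x,2^{N+1}R)}\leq C\Big(\frac R{\omega_R(x)}\Big)^m\av g{B(x,2^{N+1}R)}.$$
This proves \eqref{point}.

\smallskip
{\it Step 2: the norm of $Sg$.} Choose $t>p$ with $mt<\kappa(G)$. Let $\mathcal Q$ be the family of dyadic cubes $Q$, of side length $R_Q\leq D$, which contain a point $x_Q\in G$ with $d(x_Q)<2R_Q$. For $Q\in\mathcal Q$, let $x_Q^*$ be given by Lemma \ref{cork} with $r=R_Q$, and set
$$B_Q=B\big(x_Q,(2^{N+1}+\sqrt n)R_Q\big),\qquad E_Q=B\big(x_Q^*,R_Q/(4J)\big).$$
Then $B_Q$ contains $E_Q$ and all balls $B(x,2^{N+1}R_Q)$ with $x\in Q$. On $E_Q$ we have
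$$R_Q/(4J)\leq d\leq4R_Q.$$
So a point $\zeta$ can lie in $E_Q$ only if $R_Q$ is comparable to $d(\zeta)$ and $\dist(\zeta,Q)\leq CR_Q$. Therefore
\begin{equation}\label{overlap}
\sum_{Q\in\mathcal Q}\chi_{E_Q}\leq C.
\end{equation}

Let $h\geq0$ be a function in $L^{p'}(\R^n)$. By H\"older's inequality and \eqref{int} with $s=mt$,
$$\int_Qh\Big(\frac{R_Q}{\omega_{R_Q}}\Big)^m\leq C|Q|\big(\av{h^{t'}}Q\big)^{1/t'}\leq C|E_Q|\big(\av{h^{t'}}{B_Q}\big)^{1/t'}.$$
Using $E_Q\subset B_Q$ and \eqref{overlap}, we find that
\begin{align*}
\int_Gh\,Sg&\leq C\sum_{Q\in\mathcal Q}|E_Q|\,\av g{B_Q}\big(\av{h^{t'}}{B_Q}\big)^{1/t'}\\
&\leq C\sum_{Q\in\mathcal Q}\int_{E_Q}Mg\,\big(M(h^{t'})\big)^{1/t'}\leq C\int_{\R^n}Mg\,\big(M(h^{t'})\big)^{1/t'}.
\end{align*}
Since $p>1$ and $p'>t'$, H\"older's inequality and the maximal theorem bound the last integral by $C\|g\|_{L^p}\|h\|_{L^{p'}}$. By duality, $\|Sg\|_{L^p(G)}\leq C\|g\|_{L^p}$. Together with \eqref{point}, this gives \eqref{sharp}.
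\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Lemmas \ref{john} and \ref{nec} give the necessity. Lemma \ref{suf} gives the sufficiency and the linear operator.\qed

\section{Proofs of Theorems \ref{app1} and \ref{app2}}\label{s5}

\subsection*{Proof of Theorem \ref{app1}}
By Theorem \ref{main}, $G$ is a John domain and $mp<\kappa(G)$. Choose $\varepsilon>0$ with $mp+\varepsilon\leq\kappa(G)$. Then (1) follows from Lemma \ref{suf}, applied with $l$ and $q$.

If $mp\geq n$, then $\kappa(G)>n$, and $G$ is of bounded turning by Lemma \ref{aik}(2). Pommerenke's inequality gives $\diam([x,y])\leq C|x-y|$ for all $x,y\in G$. In view of Lemma \ref{cone}, $G$ is uniform. This proves (2).

Finally, if $n=2$, $m\geq2$, and $p>1$, then $mp>n$. Simply connected planar domains are Gromov hyperbolic, and they are uniform exactly when they are quasidisks \cite{MS}. The last assertion thus follows from (2) and Theorem \ref{jones}.\qed

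\subsection*{Proof of Theorem \ref{app2}}
Let $f$ be $L$-bi-Lipschitz. It extends to an $L$-bi-Lipschitz map between the closures, which takes $\partial G$ onto $\partial G'$. So $f$ changes distances to the boundary by a factor of at most $L$, and it is $L^2$-bi-Lipschitz in the quasihyperbolic metrics. Hence $G'$ is Gromov hyperbolic, and $G'$ is a John domain exactly when $G$ is. By Theorem \ref{main} and symmetry, it remains to show that $\kappa(G')\geq\kappa(G)$.

Suppose that $G$ satisfies \eqref{codim} with the exponent $s$. Denote the contact sets of $G'$ by $X'(r,R)$. To verify \eqref{codim} for $G'$, we may assume that $3L^2r\leq R$ and that $X'(r,R)\cap B(z,R)$ is nonempty. Take a maximal $4r$-separated subset $\{z_1,\dots,z_N\}$ of this set. Then
$$|X'(r,R)\cap B(z,R)|\leq CNr^n.$$
For each $i$ there are $x_i,y_i\in G$ whose images lie in $B(z_i,r)$ and have inner diameter distance at least $R$ in $G'$. Thus
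$$|x_i-y_i|<2Lr,\qquad\lambda(x_i,y_i)\geq R/L,$$
and $2r/L\leq|x_i-x_l|\leq4LR$ for $i\neq l$. Consequently the balls $B(x_i,r/L)$ are disjoint subsets of $X(3Lr,R/L)\cap B(x_1,5LR)$. We cover $B(x_1,5LR)$ by a bounded number of balls of radius $R/L$ and apply \eqref{codim} in $G$. This gives $Nr^n\leq C(r/R)^sR^n$, where $C$ now depends also on $L$ and $s$. Hence $\kappa(G')\geq s$, as required.\qed

\end{document}
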